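\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\def\lra{\longrightarrow}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\newcommand{\Int}{\mathrm{Int}(\Z)}
\newcommand{\UA}{\mathcal U^0_{\mathcal A}}
\newcommand{\mcP}{\mathcal P}
\newcommand{\oP}{\overline{\mathcal P}}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcH}{\mathcal H}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\glN}{\mathfrak{gl}(N)}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\mfp}{\mathfrak p}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
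\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\title{Torsion in $\glN$ link homology, integer-valued polynomials and the Cartan subalgebra for quantum $\slt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for the torsion in the integral $\glN$ homology of any link, for all large $N$. The orders of the cyclic summands are given by finitely many integer-valued polynomials in $N$, and their graded multiplicities by finitely many elements of Lusztig's integral Cartan algebra. In particular, a fixed polynomial in $N$ annihilates the torsion. We also prove that every nontrivial knot has torsion for all large $N$, of order growing at least linearly in $N$. This is the large $N$ analogue, for knots, of Shumakovitch's conjecture on Khovanov homology.
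\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov~\cite{KhCartan}, building on~\cite{KhCoherent}, obtained two rings from coherent sheaves on projective spaces. Equivariant sheaves give the Lusztig form $\UA\subset\Q(q)[K^{\pm1}]$ of the Cartan subalgebra of quantum $\slt$. Nonequivariant sheaves give the ring $\Int\subset\Q[\nu]$ of integer-valued polynomials. Elements of either ring are functions of an integer $N$, through $K=q^N$ and $\nu=N$, and we write $P(N)$ and $f(N)$ for their values.

Here we show that the two rings together govern the integral $\glN$ Khovanov--Rozansky homology $H_N(L)=\oplus_rH^r_N(L)$ of a link $L$. By Theorem~\ref{thm_links}, for each homological degree $r$ there are nonzero $f_1,\dots,f_m\in\Int$ and elements $P_0,P_{I,j}\in\UA$ such that
\begin{equation}\label{eq_main}
H^r_N(L)\otimes\Z_{(p)}\ \cong\ P_0(N)\,\Z_{(p)}\ \oplus\ \bigoplus_{j\in I}P_{I,j}(N)\,\bigl(\Z_{(p)}/f_j(N)\bigr),
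\qquad I=\{j:\ p\mid f_j(N)\},
\end{equation}
for all $N\ge N_0(L)$ and all primes $p$. A coefficient in $\mathbb N[q^{\pm1}]$ stands for a direct sum of shifted copies. The same holds for links colored by exterior powers, with a fixed denominator in the multiplicities. So a finite amount of data determines all these graded abelian groups. It follows that the exponent of the torsion divides a polynomial in $N$, and that mod $p$ homology is given by a formula periodic in $N$ (Corollary~\ref{cor_torsion}).

Theorem~\ref{thm_knots} is a lower bound. For a nontrivial knot $L$ there is an integer $c\ge1$ such that
\begin{equation}\label{eq_lower}
H_N(L)\ \text{contains an element of order}\ N/\gcd(N,c)\quad\text{for all large }N.
\end{equation}
Hence torsion at large $N$ detects the unknot. Shumakovitch~\cite{Sh} conjectured that the Khovanov homology ($N=2$) of every nontrivial knot has $2$-torsion; see~\cite{GuW} for partial results. Our argument does not reach $N=2$.

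Earlier work on large $N$ has focused on rational coefficients. Rasmussen~\cite{Ra} proved that the reduced homology of a knot stabilizes, and Wedrich~\cite{We} extended this to colored knots. The first summand of \eqref{eq_main} has the form predicted in~\cite{GSV,DGR,GIKV}. Our subject is the remaining summands. They have been computed in special families, for instance in~\cite{WaLoop}, but we know of no earlier general result of the form \eqref{eq_main} or \eqref{eq_lower}.

Sections~\ref{sec_P} and~\ref{sec_uniform} are commutative algebra. They describe the cokernel, modulo $x_1^N,\dots,x_n^N$, of a polynomial matrix that is compatible with changes of coordinate on the line. In Section~\ref{sec_foams} we express link homology through such matrices. Section~\ref{sec_knots} proves \eqref{eq_lower}.

\section{Ring \texorpdfstring{$\mcP$}{P} and modules with connection}\label{sec_P}

\subsection{Ring \texorpdfstring{$\mcP$}{P}}

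Fix $n$, a sequence of pairs $(p_i,N_i)$ with $p_i$ prime and $N_i\to\infty$, and a nonprincipal ultrafilter on the indices. ``Almost all $i$'' refers to this ultrafilter. Let $B$ be the ultraproduct of rings $B_i$, where either $B_i=\Z_{(p_i)}$ for all $i$, or $B_i=\F_{p_i}$ for all $i$. Then $B$ is a valuation ring, and a field in the second case. It is an $\Int$-algebra via $f\mapsto(f(N_i))_i$.

Let $R=B[x_1,\dots,x_n]$ and let $R^*\supset R$ be the ultraproduct of the rings $B_i[x_1,\dots,x_n]$. Put
\[
y_a=(x_a^{N_i})_i\in R^*,\qquad \delta=\prod_a x_a\prod_{a<b}(x_a-x_b).
\]
Since $N_i\to\infty$, the elements $x_a,y_a$ are algebraically independent over $B$. Define
\begin{equation}
\mcP=\mcP_n:=R^*\cap B[x,y][\delta^{-1}]\ \subset\ R^*[\delta^{-1}].
\end{equation}
For example, $y_1/x_1^k$ and $(y_1-y_2)/(x_1-x_2)$ lie in $\mcP$. We give $x_a$ degree $q^2$ and $y_a$ degree $K^2$.

An element $g\in B[x,y][\delta^{-1}]$ has a Laurent expansion in each linear factor $\ell$ of $\delta$. It is obtained by substituting
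\begin{equation}\label{eq_expand}
x_a=x_b+\ell,\quad y_a=y_b\sum_{m\ge0}\binom{\nu}{m}\frac{\ell^m}{x_b^m}\quad\text{if }\ell=x_a-x_b,
\qquad\qquad y_a=0\quad\text{if }\ell=x_a.
\end{equation}
Its coefficients lie in the analogous ring on the other $n-1$ pairs of variables. If $g$ is represented by rational functions $g_i$, each coefficient is represented by the corresponding Laurent coefficients of the $g_i$. Hence $\mcP$ consists of the elements whose expansions have no polar parts.

This last description defines a ring $\mcP(B')$ for every $\Int$-algebra $B'$. On each $\delta^{-k}B'[x,y]$ it is the kernel of a linear map defined over $\Int$, so it commutes with flat extension of scalars.

\begin{lem}\label{lem_P}
\begin{enumerate}
\item $\mcP$ is bigraded, and its part of $y$-degree zero is $R$.
\item For each linear factor $\ell$ of $\delta$, restriction to $\ell=0$ gives $\mcP_n/\ell\,\mcP_n\cong\mcP_{n-1}$.
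\item $\mcP\cap(y_1,\dots,y_m)R^*=(y_1,\dots,y_m)\mcP$ for all $m\le n$. Thus $y_1,\dots,y_n$ is a regular sequence in $\mcP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because the substitutions \eqref{eq_expand} are homogeneous. In (2), the restriction of $g$ is the constant term of its expansion, so it lies in $\mcP_{n-1}$. Restriction is onto since $\mcP_{n-1}\subset\mcP_n$. If it kills $g$, then $g/\ell\in\mcP_n$.

For (3), we first check that the quotient in the division with remainder of $g\in\mcP$ by $y_1$ lies in $\mcP$. Write $g=\sum_{k\ge0}y_1^kg^{(k)}$ with $g^{(k)}$ free of $y_1$. The quotient is the sum of the polynomial parts, in the variable $x_1$, of the functions $y_1^{k-1}g^{(k)}$. For $k=0$ this part is zero, since $N_i\to\infty$. For $k\ge1$ it is the function minus its polar parts at $x_1=0,x_2,\dots,x_n$. These lie in $B[x,y][\delta^{-1}]$ by \eqref{eq_expand}.

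Now divide $g\in\mcP\cap(y_1,\dots,y_m)R^*$ successively by $y_1,\dots,y_m$. The last remainder is zero, which proves the equality. Regularity is then inherited from $R^*$.
\end{proof}

A \emph{flat} $Z$ is a subspace of affine $n$-space cut out by some linear factors of $\delta$. If $\dim Z=d$, then $d$ of the $x_a$ are coordinates on $Z$. Denote by $R_Z,\mcP_Z,R_Z^*,\delta_Z$ the above objects for these coordinates, and put $\oP_Z=\mcP_Z/(y)$. We omit $Z$ when it is the whole space.

By Lemma~\ref{lem_P}, $\oP_Z$ is the quotient of $\mcP$ by a regular sequence made of $n-d$ linear forms and $d$ of the $y_a$. This sequence stays regular in $R^*$. Both $\oP_Z$ and $\oP_Z\otimes_\mcP R^*=R_Z^*/(y)$ are torsion-free over $B$, since the first embeds in the second.

\subsection{Connections}

Consider the change of coordinate
\[
\phi(x)=x+s_1x^2+\dots+s_nx^{n+1},\qquad \deg s_j=q^{-2j}.
\]
The substitution $x_a\mapsto\phi(x_a)$ defines a homomorphism $\sigma:R^*\to R^*[[s]]$. If $f$ is a product of elements $x_a$, $x_a-x_b$ and $y_a$, then
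\begin{equation}\label{eq_semi}
\sigma(f)=c_ff,\qquad c_f\in1+(s)R[[s]].
\end{equation}
For $y_a$ this is the binomial expansion of $(\phi(x_a)/x_a)^\nu$. It follows that $\sigma(\mcP)\subset\mcP[[s]]$, and that $\sigma$ descends to $R_Z$ and $\oP_Z$.

A \emph{connection} on a graded module $M$ over one of these rings is an additive degree-preserving map $\nabla:M\to M[[s]]$ such that
\[
\nabla(m)\equiv m\pmod{s},\qquad \nabla(gm)=\sigma(g)\nabla(m).
\]
No integrability is required. A graded submodule $S$ is \emph{stable} if $\nabla S\subset S[[s]]$. A homogeneous map is \emph{horizontal} if it commutes with the connections.

Replacing $\nabla$ by $c_f\nabla$ does not change the stable submodules, and multiplication by $f$ is a horizontal map $(M,c_f\nabla)\to(M,\nabla)$. We suppress such twists, as well as grading shifts. The kernel of multiplication by $f$ is denoted $M[f]$. A connection lifts to any graded free module mapping onto $M$: lift its values on a basis.

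\begin{lem}\label{lem_generic}
Let $U$ be a finitely presented graded $R_Z$-module with a connection. There is a power of $\delta_Z$ that annihilates $\Tor_j^{R_Z}(W,U)$ for all $j\ge1$ and all $R_Z$-modules $W$ that are torsion-free over $B$.
\end{lem}

\begin{proof}
Present $U$ by a horizontal map of free modules, with matrix $\Phi$. Then
\begin{equation}\label{eq_cov}
G_0\,\sigma(\Phi)=\Phi\,G_1
\end{equation}
for homogeneous matrices $G_0,G_1\equiv1\pmod s$. So the ideal $J_k$ of $k\times k$ minors of $\Phi$ satisfies $\sigma(J_k)\subset J_k[[s]]$. If $J_k\ne0$, write $J_k=b_kJ'$, where $b_k\in B$ and some element of $J'$ has a unit coefficient. Then $\sigma(J')\subset J'[[s]]$ as well.

Suppose that $J'$ vanishes at a point $z$ with $\delta_Z(z)\neq 0$, with coordinates in a field that is a $B$-algebra. Then every $g\in J'$ vanishes at $(\phi(z_a))_a$, identically in $s$. By the Vandermonde determinant, the affine map $s\mapsto(\phi(z_a))_a$ is onto. So all coefficients of all $g\in J'$ vanish in that field, a contradiction. Hence $J_k=(b_k)$ over $R_Z[\delta_Z^{-1}]$.

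Over any local ring of $R_Z[\delta_Z^{-1}]$, row and column operations now make $\Phi$ diagonal, with nonzero entries $b_k/b_{k-1}\in B$, where $b_0=1$. So after inverting $\delta_Z$, the module $U$ is locally isomorphic to a finite sum $Y$ of modules $R_Z/bR_Z$ with $b\in B$. The composition map
\[
\Hom(Y,U)\otimes\Hom(U,Y)\lra\Hom(U,U)
\]
is therefore onto after inverting $\delta_Z$. Thus multiplication by a power of $\delta_Z$ on $U$ factors through a sum of copies of $Y$. Finally, $\Tor_j(W,Y)=0$ for $j\ge1$.
\end{proof}

\subsection{Tame modules}

Suppose that a bigraded $\mcP$-module $M$ has a finite resolution by free modules of finite rank. Let $h(M)$ be the alternating sum of their graded ranks, divided by $(1-q^2)^n$. Call $M$ \emph{good} if
\begin{enumerate}
\item[(i)] it has such a resolution, and $h(M)\in\UA$;
\item[(ii)] $\Tor_j^{\mcP}(M,R^*)=0$ for $j\ge1$.
\end{enumerate}
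If two terms of a short exact sequence satisfy (i), so does the third. Good modules are closed under extensions and kernels of surjections. The Koszul resolution shows that $\oP_Z$ is good, with
\[
h(\oP_Z)=\Bigl(\frac{1-K^2}{1-q^2}\Bigr)^{\dim Z}=\bigl(q^{-1}K\,[K;0]\bigr)^{\dim Z},\qquad [K;0]=\frac{K-K^{-1}}{q-q^{-1}}.
\]
Here we use that $\UA$ contains $q^{\pm1}$, $K^{\pm1}$ and $[K;0]$.

\begin{definition}
A $\mcP$-module $M$ with a connection is \emph{tame} if $M/S$ is good for every finitely generated stable submodule $S$.
\end{definition}

\begin{lem}\label{lem_wide}
Tame modules are closed under horizontal extensions, and under kernels, images and cokernels of horizontal maps.
\end{lem}

\begin{proof}
Let $S$ be a finitely generated stable submodule of a tame module $M$. Clearly $M/S$ is tame. So is $S$, because $S/S'=\ker(M/S'\to M/S)$. This handles images and cokernels. An image is then finitely presented, so the kernel is finitely generated, hence tame.

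Now let $0\to M'\to M\to M''\to0$ have tame ends, and let $S\subset M$ be finitely generated and stable. Its image $S''\subset M''$ is finitely presented, so $S\cap M'$ is finitely generated. Then $M/S$ is an extension of the good modules $M''/S''$ and $M'/(S\cap M')$.
\end{proof}

In particular, $-\otimes_\mcP R^*$ preserves kernels and images of horizontal maps between tame modules.

\begin{prop}\label{prop_tame}
Let $V$ be a graded free $R_Z$-module of finite rank with a connection. Then $E=\oP_Z\otimes_{R_Z}V$ is a tame $\mcP$-module.
\end{prop}

\begin{proof}
We use induction on $\dim Z$.

\emph{Step 1: if $f$ is a product of linear factors of $\delta_Z$, then $E[f]$ and $E/fE$ are tame.}
First let $f=\ell$ be linear, cutting out a flat $Z'\subset Z$. The Koszul homology of $(\ell,y)$ on $\mcP_Z$ can be computed as that of $\ell$ on $\oP_Z$, or as that of $y$ on $\mcP_{Z'}$. On $Z'$ one of the $y_a$ vanishes or repeats another. So both $\oP_Z[\ell]$ and $\oP_Z/\ell\,\oP_Z$ are isomorphic to $\oP_{Z'}$.

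Thus $E[\ell]$ and $E/\ell E$ are free $\oP_{Z'}$-modules, each generated in a single $y$-degree. The part in that degree is a free $R_{Z'}$-module with a connection, and the induction hypothesis applies. The general case follows from Lemma~\ref{lem_wide} and the exact sequence
\[
0\to E[g]\to E[fg]\to E[f]\to E/gE\to E/fgE\to E/fE\to0.
\]

\emph{Step 2: if $U$ is as in Lemma~\ref{lem_generic}, then $M=\oP_Z\otimes_{R_Z}U$ is good, and $M[f]$, $M/fM$ are tame for every large power $f$ of $\delta_Z$.}
A polynomial ring over a valuation ring is coherent and has finite weak global dimension~\cite{Gl}. So $U$ has a finite graded free resolution $V_\bullet$ with terms of finite rank. Lifting connections, we make it horizontal. Let $E_\bullet=\oP_Z\otimes V_\bullet$ and let $C_\bullet$ be the cone of $f$ on $E_\bullet$. Write a star for $-\otimes_\mcP R^*$.

The homology of $C_\bullet$ fits into a long exact sequence with the homology of $E_\bullet[f]$ and of $E_\bullet/fE_\bullet$, so it is tame by Step 1. Since the terms and the homology of $C_\bullet$ satisfy (ii), we have $H_j(C_\bullet)^*=H_j(C_\bullet^*)$.

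Let $j\ge1$. By Lemma~\ref{lem_generic}, $f$ kills $H_j(E_\bullet)$ and $H_j(E_\bullet^*)$. So the cone sequence gives
\begin{equation}\label{eq_bock}
H_{j+1}(C_\bullet)\twoheadrightarrow H_j(E_\bullet)\hookrightarrow H_j(C_\bullet),
\end{equation}
and likewise for $C_\bullet^*$ and $E_\bullet^*$. Hence $H_j(E_\bullet)$ is the image of a horizontal map of tame modules. It is therefore tame, and the natural map $H_j(E_\bullet)^*\to H_j(E_\bullet^*)$ is an isomorphism.

It follows that $M=H_0(E_\bullet)$ satisfies (i). Apply the derived tensor product with $R^*$ to the triangle $\tau_{\ge1}E_\bullet\to E_\bullet\to M$. The first term acquires homology $H_j(E_\bullet)^*$ in degrees $j\ge1$ and none in degree $0$. The isomorphisms just obtained then give (ii) for $M$. Finally, $M/fM=H_0(C_\bullet)$ and $M[f]=\coker(H_1(E_\bullet)\to H_1(C_\bullet))$ are tame.

\emph{Step 3.}
Let $S\subset E$ be finitely generated and stable. Its part $S^0$ of $y$-degree zero is a finitely generated stable submodule of $V$. Apply Step 2 to $U=V/S^0$. We have $E/S=M/\overline S$, where $\overline S$ is stable and is generated by finitely many elements of positive $y$-degree.

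Every element of $\oP_Z$ of positive $y$-degree is killed by a power of $\delta_Z$. So $\overline S\subset M[f]$ for a large power $f$, and there is an exact sequence
\[
0\lra M[f]/\overline S\lra E/S\lra fM\lra0.
\]
The left term is good because $M[f]$ is tame. The right term is the kernel of $M\to M/fM$, so it is good. Hence $E/S$ is good.
\end{proof}

\section{Covariant matrices and integer-valued polynomials}\label{sec_uniform}

\begin{definition}\label{def_uniform}
A sequence $(G_N)$ of finitely generated graded abelian groups is \emph{uniform} if there are nonzero $f_1,\dots,f_m\in\Int$ and elements $P_0,P_{I,j}\in\UA$, for $j\in I\subset\{1,\dots,m\}$, with the following property. For all large $N$ and all primes $p$, the group $G_N\otimes\Z_{(p)}$ is isomorphic to the right-hand side of \eqref{eq_main}, and the cyclic groups there with $P_{I,j}\ne0$ have distinct orders.
\end{definition}

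Let $\Phi:V_1\to V_0$ be a degree-preserving map of graded free $\Z[x_1,\dots,x_n]$-modules of finite rank. Call $\Phi$ \emph{covariant} if it satisfies \eqref{eq_cov} with homogeneous matrices $G_0,G_1\equiv 1\pmod s$ over $\Z[x][[s]]$. Put
\[
A_N=\Z[x_1,\dots,x_n]/(x_1^N,\dots,x_n^N),\qquad G_N(\Phi)=\coker(\Phi\otimes A_N).
\]

\begin{thm}\label{thm_uniform}
If $\Phi$ is covariant, the sequence $G_N(\Phi)$ is uniform.
\end{thm}

\begin{proof}
The subsets of the countable ring $\Int$ form a compact metrizable space. A pair $(p,N)$ gives its point $\{f:p\mid f(N)\}$. Consider a sequence $(p_i,N_i)$ with $N_i\to\infty$ whose points converge to some $\mfp$.

Form $B$ from the rings $\Z_{(p_i)}$. Its maximal ideal is generated by $\pi=(p_i)_i$, and its residue field $k$ is the ultraproduct of the $\F_{p_i}$. The map $\Int\to B$ is injective, and $\mfp=\Int\cap\pi B$ is a prime ideal. Since $\Int$ is a Pr\"ufer domain~\cite[Chapter~VI]{CC}, the localization $O=\Int_\mfp$ is a valuation ring. The inclusion $O\subset B$ is flat and local, so divisibility in $O$ can be tested in $B$.

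Let $M=\coker(\Phi\otimes\oP)$ and $M_i=G_{N_i}(\Phi)\otimes\Z_{(p_i)}$. By Proposition~\ref{prop_tame}, $M$ is tame. The module $M^*=M\otimes_\mcP R^*$ is the ultraproduct of the $M_i$. Also $M=B\otimes_OM_O$, where $M_O$ is the same cokernel formed over $\mcP(O)/(y)$. The module $M_O$ depends only on $\mfp$.

\vspace{0.07in}\noindent
{\bf Multiplicities.}
Let $b=(b_i)\in B$ be nonzero. The module $M[b]$ is tame and $M[b]\otimes R^*=M^*[b]$. Hence finitely many homogeneous generators of $M[b]$ give generators of $M_i[b_i]$ for almost all $i$. So we have a finite presentation of $bM\cong M/M[b]$ that specializes to presentations of the $b_iM_i$.

Reduce this presentation modulo $\pi$. By Proposition~\ref{prop_tame} for the field $k$, the $\mcP(k)$-module $bM\otimes_{\mcP}\mcP(k)$ is good. Let $h_b\in\UA$ be its invariant $h$. Extend its presentation to a finite free resolution. By (ii), this specializes to a graded free resolution over $\F_{p_i}[x]$ for almost all $i$. Therefore
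\begin{equation}\label{eq_hb}
\gdim_{\F_{p_i}}(b_iM_i/p_ib_iM_i)=h_b(N_i)\qquad\text{for almost all }i.
\end{equation}
The left side counts the cyclic summands of $M_i$ that are not killed by $b_i$.

If $b\in O$, then $h_b$ depends only on $\mfp$ and $b$. Indeed, let $k_0$ be the residue field of $O$. Our module is obtained from $bM_O\otimes_{\mcP(O)}\mcP(k_0)$ by the field extension $k_0\subset k$. The invariant $h$ is computed from the graded dimensions of $\Tor_j^{\mcP(k)}(-,k)$, which are unchanged by field extension.

\vspace{0.07in}\noindent
{\bf Boundedly many orders occur.}
Enumerate the countable ring $\UA$ as $h^{(1)},h^{(2)},\dots$. For $e\ge0$ let $\lambda(i,e)\le\infty$ be the least $l$ such that
\[
\gdim(p_i^eM_i/p_i^{e+1}M_i)=h^{(l)}(N_i).
\]
For fixed $i$ these graded dimensions are eventually constant in $e$, so some $e_i$ maximizes $\lambda(i,e)$. By \eqref{eq_hb} for $b=(p_i^{e_i})_i$, this maximum is bounded by a constant for almost all $i$.

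The graded dimensions decrease with $e$, and they drop at $e$ exactly when $\Z/p_i^e$ is a summand of $M_i$. So the number of distinct orders of finite cyclic summands of $M_i$ equals one integer $w$ for almost all $i$. Listed in increasing order, these orders define nonunits $b^{(1)},\dots,b^{(w)}\in B$. With $b^{(0)}=1$, equation \eqref{eq_hb} gives
\begin{equation}\label{eq_local}
M_i\ \cong\ h_{b^{(w)}}(N_i)\,\Z_{(p_i)}\ \oplus\ \bigoplus_{j=1}^w\bigl(h_{b^{(j-1)}}-h_{b^{(j)}}\bigr)(N_i)\ \bigl(\Z_{(p_i)}/b^{(j)}_i\bigr)
\qquad\text{for almost all }i.
\end{equation}

\vspace{0.07in}\noindent
{\bf The orders come from $\Int$.}
Let $b=b^{(j)}$ with $j\geq 1$. We claim that
\[
M[b]\ \subset\ \pi M+\sum_{c\in O,\ c\mid b}M[c].
\]
This holds for $B\otimes_OY$ with $Y$ any $O$-module. Indeed, $Y$ is a filtered colimit of finite sums of modules $O/cO$, so it is enough to consider $B/cB$. If $c\mid b$, this module is its own $c$-torsion. Otherwise its $b$-torsion is divisible by $\pi$.

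Since $M[b]$ is finitely generated and divisibility is a total order, $M[b]\subset\pi M+M[c]$ for a single $c\in O$ dividing $b$. Hence $M_i[b_i]\subset p_iM_i+M_i[c_i]$ for almost all $i$. Applied to the generator of a summand $\Z_{(p_i)}/b_i$, this gives $b_i\mid c_i$. So $b$ is a unit multiple of $c$. After multiplying by units, we may assume that all $b^{(j)}$ lie in $\Int$.

The function $b\mapsto h_b$ on $O\setminus\{0\}$ takes exactly $w+1$ values. The $b^{(j)}$ are the minimal elements, under divisibility, of its level sets. Hence all the data in \eqref{eq_local} can be chosen to depend only on $\mfp$, and not on the sequence or the ultrafilter.

\vspace{0.07in}\noindent
{\bf Compactness.}
There is a neighborhood of $\mfp$ such that \eqref{eq_local} holds, with distinct nontrivial orders, for every pair $(p,N)$ in it with $N$ large. Otherwise a sequence of counterexamples would converge to $\mfp$, contradicting the above. A point that is not such a limit has a neighborhood containing no pairs with $N$ large.

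Choose a finite cover by these neighborhoods, each defined by the membership of finitely many polynomials. Let $f_1,\dots,f_m$ be the nonzero ones among these polynomials, together with all the $b^{(j)}$. For large $N$, the set $I=\{j:p\mid f_j(N)\}$ determines a neighborhood containing $(p,N)$, and so a formula \eqref{eq_local}. The graded rank does not depend on $p$, and $I=\emptyset$ occurs for every large $N$. So a single element $P_0$ serves for all $I$.
\end{proof}

\begin{remark}\label{rem_examples}
The $1\times1$ matrices $(x_1-x_2)^k$ are covariant. For $k=2$ the cokernel is
\[
\Z[x,\epsilon]/(\epsilon^2,\ x^N,\ Nx^{N-1}\epsilon)\cong\Z^{2N-1}\oplus\Z/N.
\]
For $k=3$ the torsion is two copies of $\Z/\gcd(N,\binom N2)$, so the dependence on $I$ is needed. Covariance is also needed: for $\Phi=x_1+x_2+x_3$ even the rank, $\lceil3N^2/4\rceil$, is not a polynomial in $N$.

Over a field, the dimension of $G_N(\Phi)$ is a generalized Hilbert--Kunz function in the sense of Conca~\cite{Co}. The use of ultraproducts to get uniform bounds in polynomial rings follows van den Dries and Schmidt~\cite{DS}.
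\end{remark}

\section{Annular foams and integral link homology}\label{sec_foams}

\subsection{State spaces}

We use the construction of $\glN$ homology by foams over $\Z$~\cite{QR,RW,ETW}. Over $\Q$ it recovers the theory of Khovanov and Rozansky~\cite{KR}.

Facets of a foam have thicknesses and are decorated by symmetric polynomials. A coloring $c$ of a closed foam $F$ assigns to each facet of thickness $a$ a set of $a$ pigments from $\{1,\dots,N\}$, additively along seams. Let $F_i(c)$ be the surface formed by the facets containing $i$, and $F_{ij}(c)$ the surface formed by those containing exactly one of $i,j$. The Robert--Wagner evaluation is
\begin{equation}\label{eq_RW}
\langle F\rangle=\sum_c(-1)^{s(F,c)}\,\mathrm{dec}(F,c)\prod_{i<j}(X_i-X_j)^{-\chi(F_{ij}(c))/2}\ \in\ \Z[X_1,\dots,X_N]^{S_N}.
\end{equation}
Here $\mathrm{dec}(F,c)$ is the product of the decorations, evaluated on the variables of their facets. The sign does not change when an unused pigment $N+1$ is added.

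Let $\langle F\rangle_N\in\Z$ be the value of \eqref{eq_RW} at $X=0$. The state space $\mcF_N(\Gamma)$ of a web $\Gamma$ is spanned by foams from the empty web to $\Gamma$, modulo the kernel of the pairing given by $\langle-\rangle_N$. It is a free abelian group of finite rank.

A web in the punctured plane is \emph{annular} if the angular coordinate increases along each edge. Let $n$ be its total thickness along a ray, and assume $N\ge n$. An \emph{annular foam} is a decorated composite of isotopies through annular webs, associativity moves, zips, unzips, and creations and removals of digons. A \emph{cup} for $\G\am$\footnote{Below we write $\Gamma$ for this web.} is an annular foam from a family of concentric circles to the web, with the circles filled by decorated disks. A \emph{cap} is the reflection of a cup.

The ring $\Lambda$ of symmetric polynomials in $n$ variables acts on $\mcF_N(\Gamma)$ by decorating the edges along a ray. This action commutes with annular foams, because in any coloring the multiset of pigments along a ray is constant.

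\begin{lem}\label{lem_span}
For an annular web $\Gamma$ there are finitely many homogeneous cups $u_j$ and caps $v_i$, independent of $N$, which generate $\mcF_N(\Gamma)$ and $\Hom(\mcF_N(\Gamma),\Z)$ over $\Lambda$.
\end{lem}

\begin{proof}
We use the annular reduction of Queffelec and Rose~\cite{QRann}. The web is a direct summand of a ladder with rungs of thickness one. Such a ladder is a cyclic word in letters $E_a,F_a$, together with the tuple of thicknesses along a ray.

The ladder relations~\cite{QR,RW} hold over $\Z$ and are realized by annular foams independent of $N$. They allow us to interchange any adjacent $E_a$ and $F_b$, at the cost of passing to direct summands and adding shorter words. Move all the $E$'s to the start of the word, and then move the ray past them. This raises the tuple in the dominance order. There are finitely many nonnegative tuples, so the process ends.

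Thus $\Gamma$ is a summand of a sum of families of concentric circles, through integer combinations of annular foams independent of $N$. The state space of a family of circles is a tensor product of cohomology rings of Grassmannians. It and its dual are spanned by decorated disks. The ring of all decorations of these disks is a finite $\Lambda$-module that does not depend on $N$.
\end{proof}

\subsection{A polynomial attached to a closed annular foam}

Call an annular web \emph{marked} if it meets a fixed ray in $n$ edges of thickness one. Write $x_1,\dots,x_n$ for dots on these edges. Let $F=vu$ be the composite of a cup and a cap for a marked web. In a coloring $c$, the surface $F_i(c)$ is a union of $m_i$ spheres, where $m_i$ is the number of marked edges of pigment $i$.

A zip or a digon has two sides. Say that it \emph{separates} $i$ and $j$ if they lie on different sides. Let $z,z',g,g'$ count the zips, unzips, digon creations and digon removals that separate $i$ and $j$. On $F_{ij}(c)$ the first two kinds are saddles, and the last two are minima and maxima. Counting the vertices at which $i$ and $j$ meet or part gives $z-z'+g-g'=0$. So these moves contribute $2(g'-z)$ to the Euler characteristic. Each of the filling disks that contains exactly one of $i,j$ contributes $1$. Hence
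\[
\chi(F_{ij}(c))/2=m_i+m_j-e_{ij},\qquad e_{ij}:=\#\{\text{filling disks containing }i\text{ and }j\}+z-g'.
\]
With $\Pi(x)=\prod_i(x-X_i)$, the term of $c$ in \eqref{eq_RW} is therefore
\begin{equation}\label{eq_term}
\frac{\mathrm{wt}(F,c)}{\prod_i\Pi'(X_i)^{m_i}},\qquad \mathrm{wt}(F,c)=\pm\,\mathrm{dec}(F,c)\prod_{i<j}(X_i-X_j)^{e_{ij}}.
\end{equation}
The weight $\mathrm{wt}(F,c)$, including its sign, is unchanged when $N$ grows. If the decorations are homogeneous, its polynomial degree $\gamma$ is independent of $c$ and $N$.

\begin{lem}\label{lem_omega}
There is a unique $\omega(F)\in\Z[x_1,\dots,x_n]$, independent of $N$, such that
\begin{equation}\label{eq_omega}
\omega(F)(X_{i_1},\dots,X_{i_n})=\sum_c\mathrm{wt}(F,c)
\end{equation}
for all $i_1,\dots,i_n$. The sum is over the colorings that give the $a$-th marked edge the pigment $i_a$, for every $a$. Moreover, $\langle F\rangle_N$ is the coefficient of $(x_1\cdots x_n)^{N-1}$ in $\omega(F)$.
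\end{lem}

\begin{proof}
For new variables $t_a$, consider
\[
\Omega_N=\Bigl\langle F\cdot\prod_a\frac{\Pi(t_a)-\Pi(x_a)}{t_a-x_a}\Bigr\rangle\in\Z[t,X].
\]
It is symmetric in $X$ and homogeneous of polynomial degree $\gamma$. By \eqref{eq_term}, its value at $t_a=X_{i_a}$ is the right side of \eqref{eq_omega}.

For $N>\gamma$, both $\Omega_N$ and $\Omega_{N+1}$ have degree less than $N$ in each $t_a$, and they agree on the grid $\{X_1,\dots,X_N\}^n$. So they are equal. Then $\Omega_{N+1}$ does not involve $X_{N+1}$, and by symmetry it involves no $X_i$. This polynomial is $\omega(F)$. The last claim follows from \eqref{eq_term} and the identity $\sum_iX_i^k/\Pi'(X_i)=h_{k-N+1}(X)$, where $h_m$ is the complete symmetric polynomial.
\end{proof}

Clearly $\omega(x_aF)=x_a\omega(F)$, so $x_a^N$ acts by zero on $\mcF_N(\Gamma)$. Let $v_1,\dots,v_e$ be the caps of Lemma~\ref{lem_span}. The map
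\begin{equation}\label{eq_iota}
\iota:\mcF_N(\Gamma)\lra A_N^{\oplus e},\qquad u\longmapsto(\omega(v_iu))_i,
\end{equation}
is the $\Z$-dual of the surjection from $A_N^{\oplus e}$ to $\Hom(\mcF_N(\Gamma),\Z)$. It is therefore a split injection of graded abelian groups. The degrees of the $u_j$ and of the generators of $A_N^{\oplus e}$ are independent of $N$, up to the common factor $q^{-nN}$.

\vspace{0.07in}\noindent
{\bf Change of coordinate.}
Let
\[
\rho(x,x')=\frac{\phi(x)-\phi(x')}{x-x'}\in1+(s)\Z[x,x'][[s]].
\]
For a cup, cap or annular foam $F$, given as a composite of elementary moves, define $\nabla F$ as follows. Apply $\phi$ to all variables in the decorations. Then decorate each filling disk by the product of $\rho$ over the unordered pairs of its variables. Decorate each zip by the product of $\rho$ over pairs of variables from its two sides, and each digon removal by the inverse of that product.

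The operation $\nabla$ is the identity modulo $s$ and respects composition. In a coloring of a closed foam, the new decorations contribute $\prod_{i<j}\rho(X_i,X_j)^{e_{ij}}$. So \eqref{eq_omega} gives
\begin{equation}\label{eq_equiv}
\omega(\nabla F)=\sigma(\omega(F)).
\end{equation}

\subsection{The structure theorem}

Let $L$ be an oriented link whose components are colored by exterior powers $a_1,\dots,a_\ell\ge1$. Put $[\mathbf a]!=[a_1]!\cdots[a_\ell]!$, a product of balanced quantum factorials. The usual normalizations of $H_N(L)$ differ by a homological shift independent of $N$ and a power of $q$ affine in $N$. This does not affect what follows.

\begin{thm}\label{thm_links}
For every $r$, the sequence $[\mathbf a]!\,H^r_N(L)$ is uniform. Equivalently, \eqref{eq_main} holds for all large $N$ and all primes $p$, with $P_0,P_{I,j}\in([\mathbf a]!)^{-1}\UA$.
\end{thm}

\begin{proof}
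Present $L$ as a braid closure. On each component, split the strand into strands of thickness one and merge them again. By the digon relation, this multiplies the complex by $[\mathbf a]!$. Slide the merge vertices around the component. Fork slides preserve the homotopy type up to normalization~\cite{QR,ETW}.

We obtain an annular diagram in which only strands of thickness one cross, and which meets some ray only in such strands. Its complex $C_N$ is a cube of state spaces of marked webs. The components of the differential $d$ are zips and unzips away from the ray, with signs, and do not depend on $N$.

Choose cups $u_j$ for the webs in $C_N^{r-1}$ and caps $v_i$ for the webs in $C_N^r$. Let
\[
\Phi=\bigl(\omega(v_i\,d\,u_j)\bigr)_{i,j}.
\]
This matrix is independent of $N$, and $G_N(\Phi)$ is the cokernel of $\iota d$ on $C_N^{r-1}$, up to the shift $q^{-nN}$. We show that $\Phi$ is covariant.

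First, let $u$ be a homogeneous integer combination of cups. We claim that there are homogeneous $g_j\in\Z[x]$ such that $u'=u-\sum g_ju_j$ satisfies $\omega(vu')=0$ for every cap $v$. Choose the $g_j$ so that $u'=0$ in $\mcF_N$, for one large $N$. The polynomials $\omega(v_iu')$, for the generating caps of this web, vanish in $A_N$. Their degrees are independent of $N$, so they are zero. Then $u'=0$ in $\mcF_{N'}$ for all $N'$, which proves the claim. The same holds with cups and caps interchanged.

Next, $\nabla$ fixes an unzip, and it multiplies the zip at a crossing by $\rho(x,x')$, where $x,x'$ are dots on the two incoming edges. These edges are present in all resolutions, and dots on them commute with all components of $d$. On each resolution, let $g$ be the product of these factors over the crossings that have a zip as differential and are resolved by a thick edge. Then $\nabla d=g\,d\,g^{-1}$, and \eqref{eq_equiv} gives
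\[
\sigma(\Phi_{ij})=\omega\bigl((\nabla v_i)\,g\ \,d\ \,g^{-1}(\nabla u_j)\bigr).
\]
Using the claim, expand the coefficients of $g^{-1}\nabla u_j$ in the chosen cups, and those of $(\nabla v_i)g$ in the chosen caps. We get $\sigma(\Phi)=G'\Phi G$ with $G,G'$ homogeneous and congruent to $1$ modulo $s$. So $\Phi$ is covariant. The same argument applies with the identity of $C_N^r$ in place of $d$.

Since $\iota$ is split and the image of $d$ is free, $H^r(C_N)$, $C_N^r/dC_N^{r-1}$ and $G_N(\Phi)$ have the same graded torsion. The graded ranks of the chain groups and of the images of $d$ are differences between the graded rank of some $A_N^{\oplus e}$ and that of one of our cokernels. So the graded rank of $H^r(C_N)$ is an integer combination of these. The result follows from Theorem~\ref{thm_uniform}.
\end{proof}

\begin{cor}\label{cor_torsion}
Let $L$ be a colored link and let $N$ be large.
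\begin{enumerate}
\item The torsion of $H_N(L)$ is annihilated by $f(N)$, for a fixed nonzero polynomial $f$. The number of distinct orders of its $p$-primary cyclic summands is bounded independently of $p$ and $N$.
\item For each prime $p$ there is a power $p^e$ such that, on each residue class of $N$ modulo $p^e$, the Poincar\'e polynomial of $H_N(L;\F_p)$ is the value at $K=q^N$ of one element of $([\mathbf a]!)^{-1}\UA[t^{\pm1}]$.
\item There are an integer $m\ge1$, finitely many powers $g_j\in\Z[\nu]$ of irreducible polynomials, and $P_j\in([\mathbf a]!)^{-1}\UA[t^{\pm1}]$ such that, omitting zero cyclic groups,
\[
H_N(L)\otimes\Z[\tfrac1m]\ \cong\ P_0(N)\,\Z[\tfrac1m]\ \oplus\ \bigoplus_{j\ge1}P_j(N)\,\bigl(\Z[\tfrac1m]/g_j(N)\bigr).
\]
\end{enumerate}
Here $t$ records the homological degree.
\end{cor}

\begin{proof}
Only finitely many homological degrees occur, so we may use one list $f_1,f_2,\dots$ for all of them. For (1), take $f=\prod f_j$. For (2), each $f_j(N)$ modulo $p$ is periodic, with period a power of $p$, by Lucas' theorem. Now use universal coefficients.

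For (3), write each $f_j$ as a rational number times a product of primitive irreducible polynomials $g$. Let $m$ be divisible by the numerators and denominators of these numbers, and by the resultants of distinct $g$'s. A prime $p\nmid m$ divides at most one of the values $g(N)$. If it divides $g(N)$, then $I$ is the set of $j$ with $g\mid f_j$, and each such $f_j(N)$ is a $p$-adic unit times a fixed power of $g(N)$.
\end{proof}

\begin{remark}
The operation $\nabla$ is a group version of the Witt algebra action found in~\cite{KRWitt} and extended to foams and to $\glN$ homology in~\cite{QRSW,GR}. Changes of coordinate in the foam evaluation also appear in~\cite{KK}. The group version is what works integrally. The polynomial $\omega$ is close in spirit to the $\infty$-evaluation of~\cite{RWsym}. In characteristic zero, an $N$-independent description of annular foams is given in~\cite{QRS,GW}.
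\end{remark}

\begin{remark}
By~\cite{KhCartan}, for an uncolored link each multiplicity in \eqref{eq_main} is the class of a virtual equivariant sheaf on a union of projective spaces, and each order is the class of a virtual nonequivariant sheaf. We do not construct canonical sheaves in these classes. Our proof also gives no effective bound for $N_0(L)$.
\end{remark}

\section{Torsion in the homology of nontrivial knots}\label{sec_knots}

Let $L$ now be an uncolored knot, the closure of a braid on $n$ strands. We will show that the rank of $H_N(L)$ falls short of a multiple of $N$ by a bounded positive amount. The next lemma turns this into torsion. It uses the operator of Wang~\cite{Wa}.

\begin{lem}\label{lem_trace}
Let $N\geq n$, and let $e$ be the exponent of the torsion of $H_N(L)$. Then $N$ divides $e\cdot\operatorname{rank}H_N(L)$.
\end{lem}

\begin{proof}
Let $\partial$ act on the decorations of a foam as the sum of all partial derivatives. By \eqref{eq_omega}, $\omega(\partial F)=\sum_a\partial_{x_a}\omega(F)$. So $\langle\partial F\rangle_N$ is divisible by $N$, by Lemma~\ref{lem_omega}. By the Leibniz rule and Lemma~\ref{lem_span}, $\partial$ descends to $\mcF_N(\Gamma)\otimes\Z/N$. It commutes with $d$ and satisfies $[\partial,x_1]=1$.

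Both operators act on $e\,H_N(L;\Z/N)$. This is a free module over $\Z/N'$, where $N'=N/\gcd(N,e)$, and its rank is $\operatorname{rank}H_N(L)$. Taking the trace of the commutator shows that $N'$ divides this rank.
\end{proof}

\noindent
{\bf Triply graded homology.}
From now on $R=\Q[x_1,\dots,x_n]$. The Rouquier complex of the braid is a tensor product of complexes $[B_s\to R]$ and $[R\to B_s]$. Its terms are Bott--Samelson bimodules $Y$. These are commutative rings, with incoming variables $x_a$ and outgoing variables $x_a'$.

The Hochschild homology $\HH(Y)$ is the Koszul homology of the elements $x_a-x_a'$, with odd generators $\theta_a$. Applying $\HH$ termwise and taking homology gives the triply graded homology $\mcH$~\cite{KhHH}. We use its $(a,q)$-gradings, in which $x_a$ has degree $(0,2)$, and the following known facts.
\begin{enumerate}
\item[(a)] \cite{Ra} Each $\HH(Y)$ is free over $R$. With $x=\frac1n\sum x_a$, we have $\mcH=\oH\otimes\Q[x]\otimes\Lambda[dx]$. The reduced homology $\oH$ is formed with the variables $z_a=x_a-x$. It is finite-dimensional, and the $z_a$ act on it by zero.
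\item[(b)] \cite{Ra} Multiplication by $\frac1{N+1}\sum_ah_N(x_a,x_a')\theta_a$ is a differential $d_N$ on $\HH(Y)$. There is a spectral sequence with first page $(\mcH,d_N)$ converging to $H_N(L;\Q)$. Its $j$-th differential has $(a,q)$-degree $(-2j,2Nj)$. The reduced version starts at $\oH$. It converges to $\Q$ for $N=1$, and to reduced Khovanov homology for $N=2$.
\item[(c)] \cite{GHM} The set of $(a,q)$-degrees in which $\oH$ is nonzero is invariant under $q\mapsto-q$.
\item[(d)] \cite{KM} The reduced Khovanov homology of a nontrivial knot has rank greater than one.
\end{enumerate}

Let $\Delta=\prod_{a<b}(x_a-x_b)$. After inverting $\Delta$, the ring $Y$ splits into factors indexed by subexpressions, and only those with trivial product contribute to $\HH(Y)$. Thus $\HH(Y)[\Delta^{-1}]$ is a direct sum of copies of $\Omega_R[\Delta^{-1}]$, the algebra of differential forms, with $\theta_a=dx_a$. On each copy
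\begin{equation}\label{eq_dN}
d_N=\sum_ax_a^N\,dx_a=\sum_{k=0}^N\binom Nkx^{N-k}\Bigl(\sum_az_a^k\,dx+\overline d_k\Bigr),\qquad \overline d_k=\sum_az_a^k\,dz_a.
\end{equation}
Here $\overline d_0=0$. By (a), the operator induced on $\mcH$ is
\begin{equation}\label{eq_dN2}
d_N=n\,x^Ndx+\sum_{k=1}^{N}\binom Nkx^{N-k}\,\overline d_k.
\end{equation}
For degree reasons there is $k_0$ such that $\overline d_k=0$ on $\oH$ for all $k>k_0$.

\begin{lem}\label{lem_d1}
If $L$ is nontrivial, then $\overline d_1\ne0$ on $\oH$.
\end{lem}

\begin{proof}
We construct a Cartan homotopy for $d_1$. The model for this is the Cherednik algebra description of the differentials for torus knots in~\cite{GORS}.

On $\Omega_R[\Delta^{-1}]$ put $Q_0=\sum_a\partial_{\theta_a}\partial_{x_a}$. Then
\[
Q_0d_1+d_1Q_0=\sum_ax_a\partial_{x_a}+\sum_a\partial_{\theta_a}\theta_a.
\]
For a term $Y$ of the Rouquier complex, consider the crossings of type $[R\to B_s]$ at which $Y$ uses $B_s$. Let $\lambda\in Y$ be the product, over these crossings, of the difference of the two incoming variables. Set $Q=\lambda Q_0\lambda^{-1}$ on $\HH(Y)[\Delta^{-1}]$.

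The map $B_s\to R$ is a projection onto some of the summands. The map $R\to B_s$ is an inclusion of summands, multiplied by the new factor of $\lambda$. So $Q$ is compatible with the Rouquier differential.

We claim that $Q$ preserves $\HH(Y)$. This module is free, so it suffices to check the claim after localizing $R$ at a prime $(\beta)$ with $\beta=x_a-x_b$. Call this local ring $S_0$.

Each factor $B_s$ adjoins a root of $(T-w)(T-w')$, where $w,w'$ are its incoming variables. If $w-w'$ is a unit, the ring splits in two. Otherwise $w,w'$ are the two roots of $(T-x_a)(T-x_b)$, and we adjoin a new square root of $\beta^2$. Hence $Y\otimes_RS_0$ is a product of local rings
\[
S_k=S_0[\beta_1,\dots,\beta_k]/(\beta_j^2-\beta^2),\qquad k\ge0.
\]
In $S_k$, the element $\lambda$ is a unit times a monomial in $\beta,\beta_1,\dots,\beta_{k-1}$, and it is a unit if $k=0$. The factor $S_k$ contributes to $\HH(Y)$ only if $x_l'=x_l$ for all $l\ne a,b$.

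Complete $\beta$ to orthogonal linear coordinates $\beta,t_2,\dots,t_n$. Then $Q_0$ is a linear combination of $\partial_{d\beta}\partial_\beta$ and the $\partial_{dt_l}\partial_{t_l}$. If $k=0$, the two special strands never meet, so the contribution is $S_0\otimes_R\Omega_R$, and $Q$ preserves it.

If $k\ge1$, the only nonzero Koszul element is $\beta-\beta_k$, for a suitable choice of the sign of $\beta_k$. Its annihilator is generated by $\beta+\beta_k$. So the contribution is
\[
S_{k-1}\otimes\Lambda[\,\beta\,d\beta,\ dt_2,\dots,dt_n].
\]
The derivations $\beta\partial_\beta$ and $\partial_{t_l}$ preserve $S_{k-1}$, and the logarithmic derivatives of $\lambda$ along them lie in $S_{k-1}$. So $Q$ preserves this contribution too, and the claim is proved.

Thus $Q$ acts on $\mcH$, and $Qd_1+d_1Q$ is a grading operator. Up to a constant, it is the polynomial degree, minus the degree of $\lambda$, minus the Hochschild degree. It is therefore an affine function of the $(a,q)$-degree. Since $x$ raises it by one and $d_1$ preserves it, it equals $(a+q)/2$ plus a constant. It acts by zero on the homology of $(\mcH,d_1)$.

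Suppose that $\overline d_1=0$. By \eqref{eq_dN2}, this homology is $\oH\otimes dx$. So $a+q$ is constant on $\oH$. By (c), so is $a-q$, and $\oH$ lies in a single $(a,q)$-degree. Then the reduced spectral sequences in (b) have no differentials. Taking $N=1$ gives $\dim\oH=1$. Taking $N=2$ and using (d), we see that $L$ is the unknot.
\end{proof}

\begin{thm}\label{thm_knots}
Let $L$ be a nontrivial knot. There is an integer $c\ge1$ such that, for all large $N$, the group $H_N(L)$ contains an element of order $N/\gcd(N,c)$. In particular, $H_p(L)$ has $p$-torsion for all large primes $p$, and a knot is trivial if and only if its $\glN$ homology is torsion-free for infinitely many $N$.
\end{thm}

\begin{proof}
Let $D=\dim\oH$ and $N>k_0$. Then $(\mcH,d_N)$ is a complex of graded free $\Q[x]$-modules of total rank $2D$. By \eqref{eq_dN2}, its differential is divisible by $x^{N-k_0}$, and contraction with $\partial_x$ is a null-homotopy of $nx^N$. So it is a direct sum of $D$ complexes
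\[
\Q[x]\xrightarrow{\ x^{N-c_j}\ }\Q[x],\qquad 0\le c_j\le k_0.
\]
By Lemma~\ref{lem_d1}, $d_N$ is not divisible by $x^N$, so some $c_j$ is positive.

The generators of $\mcH$ lie in degrees independent of $N$. Hence the homology of $(\mcH,d_N)$ lies in an interval of $q$-degrees of length $2N+O(1)$. The later differentials in (b) have $q$-degree at least $4N$, so they vanish for large $N$. Therefore
\[
\operatorname{rank}H_N(L)=ND-c_N,\qquad 1\le c_N:=\sum_jc_j\le Dk_0.
\]
By Lemma~\ref{lem_trace}, $N$ divides $e\,c_N$. With $c=(Dk_0)!$, the exponent $e$ is divisible by $N/\gcd(N,c)$. The homology of the unknot is $\Z[x]/(x^N)$, which is torsion-free.
\end{proof}

Together, Corollary~\ref{cor_torsion} and Theorem~\ref{thm_knots} show that, for every nontrivial knot, the exponent of the torsion in $\glN$ homology grows at least linearly and at most polynomially in $N$.

\begin{thebibliography}{99}
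\small
\bibitem{CC} P.-J.~Cahen, J.-L.~Chabert, \emph{Integer-valued polynomials}, Amer. Math. Soc., 1997.
\bibitem{Co} A.~Conca, Hilbert--Kunz function of monomial ideals and binomial hypersurfaces, \emph{Manuscripta Math.} 90 (1996).
\bibitem{DS} L.~van den Dries, K.~Schmidt, Bounds in the theory of polynomial rings over fields. A nonstandard approach, \emph{Invent. Math.} 76 (1984).
\bibitem{DGR} N.~Dunfield, S.~Gukov, J.~Rasmussen, The superpolynomial for knot homologies, \emph{Experiment. Math.} 15 (2006).
\bibitem{ETW} M.~Ehrig, D.~Tubbenhauer, P.~Wedrich, Functoriality of colored link homologies, \emph{Proc. Lond. Math. Soc.} 117 (2018).
\bibitem{Gl} S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. 1371, Springer, 1989.
\bibitem{GHM} E.~Gorsky, M.~Hogancamp, A.~Mellit, Tautological classes and symmetry in Khovanov--Rozansky homology, \emph{Duke Math. J.} 173 (2024).
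\bibitem{GORS} E.~Gorsky, A.~Oblomkov, J.~Rasmussen, V.~Shende, Torus knots and the rational DAHA, \emph{Duke Math. J.} 163 (2014).
\bibitem{GW} E.~Gorsky, P.~Wedrich, Evaluations of annular Khovanov--Rozansky homology, arXiv:1904.04481.
\bibitem{GR} A.~Gu\'erin, F.~Roz, Symmetries of colored Khovanov--Rozansky homology, arXiv:2610.13210.
\bibitem{GuW} O.~S.~Gujral, J.~Wang, A minimality property for knots without Khovanov 2-torsion, preprint, 2023.
\bibitem{GIKV} S.~Gukov, A.~Iqbal, C.~Koz\c{c}az, C.~Vafa, Link homologies and the refined topological vertex, arXiv:0705.1368.
\bibitem{GSV} S.~Gukov, A.~Schwarz, C.~Vafa, Khovanov--Rozansky homology and topological strings, \emph{Lett. Math. Phys.} 74 (2005).
\bibitem{KhHH} M.~Khovanov, Triply-graded link homology and Hochschild homology of Soergel bimodules, \emph{Internat. J. Math.} 18 (2007).
\bibitem{KhCoherent} M.~Khovanov, Coherent sheaves on projective spaces and a lifting of the integral form of the Cartan subalgebra for quantum $\slt$, arXiv:2608.09711.
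\bibitem{KhCartan} M.~Khovanov, A categorification of the integral form of the Cartan subalgebra for quantum $\slt$, arXiv:2608.15327.
\bibitem{KK} M.~Khovanov, N.~Kitchloo, A deformation of Robert--Wagner foam evaluation and link homology, arXiv:2004.14197.
\bibitem{KR} M.~Khovanov, L.~Rozansky, Matrix factorizations and link homology, \emph{Fund. Math.} 199 (2008).
\bibitem{KRWitt} M.~Khovanov, L.~Rozansky, Positive half of the Witt algebra acts on triply graded link homology, arXiv:1305.1642.
\bibitem{KM} P.~Kronheimer, T.~Mrowka, Khovanov homology is an unknot-detector, \emph{Publ. Math. IH\'ES} 113 (2011).
\bibitem{QRSW} Y.~Qi, L.-H.~Robert, J.~Sussan, E.~Wagner, Symmetries of $\mathfrak{gl}_N$-foams, arXiv:2212.10106.
\bibitem{QR} H.~Queffelec, D.~Rose, The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality, \emph{Adv. Math.} 302 (2016).
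\bibitem{QRann} H.~Queffelec, D.~Rose, Sutured annular Khovanov--Rozansky homology, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{QRS} H.~Queffelec, D.~Rose, A.~Sartori, Annular evaluation and link homology, arXiv:1802.04131.
\bibitem{Ra} J.~Rasmussen, Some differentials on Khovanov--Rozansky homology, \emph{Geom. Topol.} 19 (2015).
\bibitem{RW} L.-H.~Robert, E.~Wagner, A closed formula for the evaluation of foams, \emph{Quantum Topol.} 11 (2020).
\bibitem{RWsym} L.-H.~Robert, E.~Wagner, Symmetric Khovanov--Rozansky link homologies, \emph{J. \'Ec. polytech. Math.} 7 (2020).
\bibitem{Sh} A.~Shumakovitch, Torsion of Khovanov homology, \emph{Fund. Math.} 225 (2014).
\bibitem{Wa} J.~Wang, On $\mathfrak{sl}(N)$ link homology with mod $N$ coefficients, \emph{Quantum Topol.} 15 (2024).
\bibitem{WaLoop} J.~Wang, Link homology and loop homology, arXiv:2604.25174.
\bibitem{We} P.~Wedrich, Exponential growth of colored HOMFLY-PT homology, \emph{Adv. Math.} 353 (2019).
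\end{thebibliography}

\end{document}
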